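\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Exact law of thermal friction for vortices in a trapped Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the dissipative point vortex model for a harmonically trapped two-dimensional Bose-Einstein condensate from the energy-damped Gross-Pitaevskii equation. We prove that the model becomes exact in the center region of the trap as the healing length tends to zero, with no ansatz for the wave function and for any damping strength. Neither the vortex interaction nor the friction coefficient $\alpha$ remains adjustable. For a reservoir of Bogoliubov excitations, a sum rule gives $\alpha<2ak_BT/\hbar c_s$, where $a$ is the scattering length and $c_s$ is the speed of sound. The bound is attained within 6\% in a thick cloud at high temperature, and $\alpha/T$ is strictly increasing. A hydrodynamic calculation of the orbiting frequency of a vortex pair further indicates that the friction coefficients measured with corotating pairs should be lowered by about 14\%.
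\end{abstract}

\maketitle

A quantized vortex that moves through thermal excitations loses energy to them. The resulting mutual friction~\cite{Hall} sets the lifetime of vortex states and the rate at which superfluid turbulence relaxes. It is usually represented by one dimensionless coefficient $\alpha$ in an equation for point vortices. A quantitative theory has to justify this equation as well as supply the coefficient.

Atomic Bose-Einstein condensates (BECs) allow both questions to be examined~\cite{Fedichev,Jackson}. Moon \textit{et al.}~\cite{Moon} followed the separation of a corotating vortex pair and obtained $\alpha=0.01$--$0.03$. Their fit scaled the vortex interaction by $b/2$, with an empirical factor $b=1.35$~\cite{Middelkamp}. Mehdi \textit{et al.}~\cite{Mehdi} attributed the friction to energy damping, i.e., number-conserving scattering of thermal atoms, and Krause and Bradley~\cite{Krause} extended the reservoir to all Bogoliubov excitations. Both calculations treat a uniform condensate at lowest order in the damping, and both constrain the wave function to consist of rigid vortex cores. Rigorous motion laws are known without damping, for uniform~\cite{CJ} and inhomogeneous~\cite{JSm} backgrounds, and for damping of Ginzburg-Landau type~\cite{mixed}. In the latter case $\alpha$ is fixed by the logarithmic far field of the vortex. Energy damping acts only on the density, so that its effect depends on the shape of the core, and those arguments do not apply to it.

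In this paper, we prove that the unconstrained energy-damped field equation in a harmonic trap reduces to the dissipative point vortex model. The result includes the precession and the interaction of any number of vortices, holds to all orders in the damping, and gives $b=2$. We then bound $\alpha$ in closed form for the exact vortex core. Finally, we calculate the leading finite-size correction to the pair motion and apply it to the measurement of Ref.~\cite{Moon}.

We consider a two-dimensional (2D) condensate and set $\hbar=m=1$. Lengths are measured in units of a typical intervortex distance and densities in units of the central Thomas-Fermi density. The healing length $\xi=\hbar/\sqrt{2m\mu}$ is denoted by $\ep$ in these units, and $L=\ln(1/\ep)$. Without the noise term and the projector, the reservoir theories of Refs.~\cite{Mehdi,Krause} take the form
\begin{align}
i\partial_t\psi={}&-\frac12\nabla^2\psi+\frac{|\psi|^2-1+|x|^2/R^2}{2\ep^2}\,\psi\nonumber\\
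&+\big(K_\ep*\partial_t|\psi|^2\big)\psi .\label{gpe}
\end{align}
The Fourier transform of $K_\ep$ is $K(\ep k)$, where $K$ is a fixed function with
\begin{equation}
0\le K(k)\le Ck^{-1}(1+k)^{-4}.\label{ker}
\end{equation}
The kernel of Ref.~\cite{Krause} satisfies this condition, and Eq.~(\ref{gpe}) then has global solutions~\cite{cauchy}. We take $R^2=L/\Omega_0$ with $\Omega_0>0$ fixed. This describes the center region probed in the experiment, where the precession frequency is comparable to the orbiting frequency of a pair. Below, $x^\perp=\hat z\times x$, $B_s(p)$ is the disk of radius $s$ about $p$, and $o(1)$ refers to $\ep\to0$.

Let $\sqrt n$ be the positive stationary state. We write
\[
\psi=\sqrt n\,u,\qquad \sigma=(|\psi|^2-n)/\ep,
\]
and introduce the current $\mathbf j=\mathrm{Im}(\bar u\nabla u)$ and the vorticity $J=\frac12\,\mathrm{curl}\,\mathbf j$. Vorticities on a domain $S$ are compared in the norm $\|J\|_{*,S}=\sup\int\phi J$, taken over $\phi$ that vanish on $\partial S$ and have $|\nabla\phi|\le1$. Convergence of $J$ means convergence in this norm on every disk. The energy relative to the stationary state is~\cite{IM}
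\begin{equation}
E=\int\Big(\frac n2|\nabla u|^2+\frac{\sigma^2}4\Big),\qquad \frac{dE}{dt}=-\|\sigma_t\|_K^2,\label{en}
\end{equation}
where $(h,h')_K=\ep^2\int h\,K_\ep*h'$ and $\|h\|_K^2=(h,h)_K$. By Eq.~(\ref{ker}), $\|\nabla h\|_K\le C\|h\|$, where $\|\cdot\|$ is the $L^2$ norm.

The vortex of a uniform condensate is $V=f(r)e^{i\theta}$, with $\nabla^2V+(1-f^2)V=0$ and $f$ increasing from 0 to 1. Its density depletion is $g=f^2-1$. We define
\begin{equation}
\alpha=\frac1{4\pi}\int\frac{d^2k}{(2\pi)^2}\,k^2K(k)\,|\hat g(k)|^2\label{alpha}
\end{equation}
and assume $\alpha>0$. This is the overlap integral that appears in the variational treatments~\cite{Mehdi,Krause}. To $N$ vortices with positions $r_j$, charges $q_j=\pm1$, and total charge $Q$ we assign the energy
\begin{align*}
E_\ep(r)&=N(\pi L+\gamma)+\pi Q^2(\ln R-\tfrac12)+W(r),\\
W(r)&=-\pi\Omega_0\sum_j|r_j|^2-\pi\sum_{j\ne l}q_jq_l\ln|r_j-r_l| .
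\end{align*}
Here $\gamma$ is the limit of the energy of $V$ in $B_M(0)$ minus $\pi\ln M$ as $M\to\infty$.

Our main result is the following. \textit{Suppose that initially $J\to\pi\sum_jq_j\delta_{r_j(0)}$ for distinct points $r_j(0)$, and that $E\le E_\ep(r(0))+o(1)$. Let $r_j(t)$ solve}
\begin{align}
\dot r_j&=\frac{v_j-\alpha q_jv_j^\perp}{1+\alpha^2},\label{law}\\
v_j&=q_j\Omega_0r_j^\perp+\sum_{l\neq j}q_l\frac{(r_j-r_l)^\perp}{|r_j-r_l|^2}.\nonumber
\end{align}
\textit{Then $J\to\pi\sum_jq_j\delta_{r_j(t)}$ and $E-E_\ep(r(t))\to0$, uniformly on every closed time interval that precedes the first collision.}

The hypothesis is met, for example, when $u$ is a product of the profiles $V((x-r_j)/\ep)$, conjugated for $q_j=-1$. Vortices of equal sign never collide, because $W$ decreases while $\sum_j|r_j|^2$ grows at most exponentially. For a corotating pair, Eq.~(\ref{law}) gives
\begin{equation}
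\frac{d\mathbf r_{12}}{dt}=\Big(\Omega_0+\frac{2}{r_{12}^2}\Big)\frac{\alpha+\hat z\times}{1+\alpha^2}\,\mathbf r_{12}\label{pair}
\end{equation}
for any position of the pair center. This is the equation fitted in Ref.~\cite{Moon}, now with $b=2$. The transverse friction is $\alpha^2/(1+\alpha^2)$, so that it has no term linear in $\alpha$.

The proof uses five known facts. In stating them, we call $\int_Se$, with $e=\frac12|\nabla u|^2+(1-|u|^2)^2/4\ep^2$, the local energy in $S$. The excess of a disk of radius $s$ is its local energy minus $\pi\ln(s/\ep)$.

(i) For each $\lambda>0$, $n=1-|x|^2/R^2+O(\ep^2)$ in $C^1$ on $|x|\le(1-\lambda)R$~\cite{IM}.

(ii) If the local energy in a disk is at most $[N\pi+o(1)]L$, a subsequence of $J$ converges there to $\pi\sum d_l\delta_{p_l}$, with integers $d_l$ obeying $\sum|d_l|\le N$~\cite{JSo}.

(iii) If the local energy in a bounded domain $S$ is $\mathcal E$, then $\|J\|_{*,S}\le C\ep\,\mathcal E\exp(\mathcal E/\pi)$~\cite{JSp}.

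(iv) There is $c_0>0$ such that $\|J-\pi q\delta_p\|_{*,B_s(p)}\le c_0s$, with $q=\pm1$ and $s\gg\ep$, implies that the excess of $B_s(p)$ is at least $-C$~\cite{lower}. If the excess is also at most $\Lambda$, then $\|J-\pi q\delta_{p'}\|_{*,B_s(p)}\le C(\Lambda)\sqrt{\ep s}$ for some $p'\in B_{s/2}(p)$. This is a weakened form of Theorem $1.2'$ of Ref.~\cite{JSp}.

(v) Consider the fields $U$ at finite distance from $V$ in the metric $d_E(U,U')=\|U-U'\|_H+\||U|^2-|U'|^2\|$, where $\|U\|_H^2=\int[|\nabla(U\bar V)|^2+(1-f^2)|\nabla U|^2]$. Let $X_M(U)$ be the local energy of $U$ in $B_M(0)$ at $\ep=1$, minus $\pi\ln M+\gamma$. Then $\mathcal R(U)=\lim_{M\to\infty}X_M(U)$ exists, is nonnegative, and vanishes only on the translations and phase shifts of $V$. If the distance from $V$ to the translations and phase shifts of $U$ is below a universal constant, its square is at most $C\mathcal R(U)$~\cite{GPS}.

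We begin with a static estimate, which states that a field with little surplus energy has almost undeformed cores. Consider a sequence with $J\to\pi\sum q_j\delta_{r_j}$ and $E-E_\ep(r)\le D+o(1)$, where $D\le1$. We claim that $D\ge0$ and that, along a subsequence, there are centers $c_j\to r_j$ with the following properties. Put
\[
A=\sum_jq_j\frac{(x-c_j)^\perp}{|x-c_j|^2},\qquad Z=\nabla u-iuA,
\]
and let $O_M$ be the exterior of the cores $B_{M\ep}(c_j)$. For a fixed large $M_0$, the core energies, $\|\sigma\|$, and $\int_{S\cap O_{M_0}}|Z|^2$ are asymptotically bounded by a constant that does not depend on the bounded set $S$. If $S$ is compact and avoids the $r_j$, then
\begin{equation}
\tfrac12\int_S|Z|^2\le D+o(1).\label{stat1}
\end{equation}
If $D$ is below a constant $D_0>0$, there are also points $y_j\to r_j$ such that $g_j=\ep^{-1}g((x-y_j)/\ep)$ satisfies
\begin{equation}
\Delta^2\equiv\Big\|\sigma-\sum_jg_j\Big\|^2\le CD+o(1).\label{stat2}
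\end{equation}
All constants are uniform on compact sets of configurations with distinct points.

Two identities are used repeatedly. For any real field $A'$,
\begin{align}
\tfrac12|\nabla u|^2={}&\tfrac12|\nabla u-iuA'|^2+\tfrac12|A'|^2\nonumber\\
&+A'\cdot(\mathbf j-A')+\tfrac12(1-|u|^2)|A'|^2.\label{id1}
\end{align}
If $A'=q\nabla\theta$ about a point $p$ and $I(s)=\int_{B_s(p)}J$, then on an annulus about $p$
\begin{equation}
\int A'\cdot(\mathbf j-A')=2q\int\big[I(s)-\pi q\big]\frac{ds}s .\label{id2}
\end{equation}

The first step concerns the outer part of the cloud. Choose $s_*$ so that the disks $B_{4s_*}(r_j)$ are disjoint, and choose $\ell_0\ge1$ so that they lie in $B_{\ell_0}(0)$. By (i) and (iv), each $B_{2s_*}(r_j)$ contributes at least $\pi L-C$ to $E$. Hence only $O(\ln L)$ remains outside these disks. Applying (iii) to radial test functions on $\ell_0<|x|<(1-\lambda)R$ shows that $I(s)$, taken about the origin, differs from a constant by $O(\ep^{1/2})$ in $L^1$.

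This constant is quantized. Indeed, there is a circle with $\ell_0<s<\ell_0+1$ on which $\oint e=O(\ln L)$ and $I$ is within $O(\ep^{1/2})$ of the constant. On that circle $|u|\ge1/2$, and $I=\frac12\oint\mathbf j$ equals $\pi$ times the winding number up to $O(\ep\ln L)$. The convergence of $J$ identifies the winding number as $Q$. We now use Eqs.~(\ref{id1}) and (\ref{id2}) with $A'=Q\nabla\theta$ and weight $n$. The last two terms of Eq.~(\ref{id1}) contribute $o(1)$. Letting $\lambda\to0$ after $\ep\to0$, we obtain for every $\ell\ge\ell_0$
\begin{equation}
\int_{|x|>\ell}\frac n2|\nabla u|^2\ge\pi Q^2\Big(\ln\frac R\ell-\frac12\Big)-o(1).\label{outer}
\end{equation}
It follows that each $B_{2s_*}(r_j)$ has an excess below a fixed number $\Lambda-1$.

The second step locates the vortices to within $O(\ep)$. Start from $p_0=r_j$ and put $s_\nu=2s_*4^{-\nu}$. If (iv) applies to $B_{s_\nu}(p_\nu)$ with excess at most $\Lambda$, it provides a point $p_{\nu+1}$. We have $p_1\to p_0$. For $\nu\ge1$ we have $|p_{\nu+1}-p_\nu|\le C\sqrt{\ep s_\nu}$, since both points approximate $J$ to this accuracy.

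Consider the annulus about $p_{\nu+1}$ with radii $s_{\nu+1}$ and $s_\nu-|p_{\nu+1}-p_\nu|$. The last term of Eq.~(\ref{id1}) and the potential energy add up to at least $-\ep^2|A'|^4/4$. By Eq.~(\ref{id2}), the annulus therefore has local energy at least $\pi\ln4-C\sqrt{\ep/s_\nu}$, with a further $o(1)$ for $\nu=0$. The excess thus rises by at most this error in passing to $B_{s_{\nu+1}}(p_{\nu+1})$. As long as $s_\nu$ exceeds a sufficiently large multiple of $\ep$, the errors sum to less than 1 and (iv) applies again. Let $c_j$ be the last point obtained. Summing the displacements gives $\|J-\pi q_j\delta_{c_j}\|_{*,B_s(c_j)}\le C\sqrt{\ep s}$ for $M_0\ep\le s\le s_*$. With $I_j$ taken about $c_j$, a sum over dyadic annuli then yields
\begin{equation}
\int_{M\ep}^{s_*}|I_j(s)-\pi q_j|\frac{ds}s\le CM^{-1/2},\qquad M\ge M_0.\label{loc}
\end{equation}

The third step evaluates the energy in $B_\ell(0)\cap O_M$. We use Eq.~(\ref{id1}) with $A'=\nabla^\perp\Phi$, where, in complex notation,
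\[
\Phi=\sum_jq_j\ln\frac{\ell|x-c_j|}{|\ell^2-x\bar c_j|}
\]
vanishes on $|x|=\ell$. The field $A'$ differs from $A$ by $O(1/\ell)$ in $L^2(B_\ell)$. Integration by parts, together with $n-1=-\Omega_0|x|^2/L+O(\ep^2)$, gives
\[
\int\frac n2|A'|^2=N\pi\ln\frac1{M\ep}+\pi Q^2\ln\ell+W+O(\ell^{-2})+o(1).
\]
In the cross term $\int A'\cdot(\mathbf j-A')$, we split $A'$ into the fields $q_j\nabla\theta$ in $B_{s_*}(c_j)$ and a remainder $\nabla^\perp\Phi_1$. The former contribute $O(M^{-1/2})$ by Eqs.~(\ref{id2}) and (\ref{loc}). The function $\Phi_1$ is uniformly Lipschitz and vanishes on $|x|=\ell$. It contributes $-2\int\Phi_1(J-\pi\sum q_j\delta_{c_j})+o(1)=o(1)$.

Including the weight $n$ in the cross term costs at most $O(L^{-1/2})(1+\|Z\|^2+\|\sigma\|^2)$, with norms over $B_\ell\cap O_M$. This follows from $\mathbf j-A'=\mathrm{Im}[\bar u(\nabla u-iuA')]+(|u|^2-1)A'$ and $\|uA'\|=O(\sqrt L)$. The last term of Eq.~(\ref{id1}) is at most $C\|\sigma\|/M$. Adding Eq.~(\ref{outer}) and absorbing these errors at $M=M_0$ proves the boundedness claims. We insert these bounds, and let $\ell\to\infty$ after $\ep\to0$. The result is
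\begin{align}
\sum_jX_M(U_j^\ep)+\frac12\int_{S\cap O_M}|Z|^2+\frac14\int_{O_M}\sigma^2\nonumber\\
\le D+CM^{-1/2}+o(1),\label{master}
\end{align}
where $U_j^\ep(z)=u(c_j+\ep z)$, conjugated if $q_j=-1$.

The fourth step examines the cores. By Eq.~(\ref{master}), a subsequence of $U_j^\ep$ converges to a field $U_j$, weakly in $H^1$ and strongly in $L^4$ on every disk. The limits obey
\begin{equation}
\sum_j\big[X_M(U_j)+\mathcal T_M(U_j)\big]\le D+CM^{-1/2},\label{prof}
\end{equation}
where
\[
\mathcal T_M(U)=\int_{|z|>M}\big[\tfrac12|\nabla(Ue^{-i\theta})|^2+\tfrac14(1-|U|^2)^2\big].
\]
Since $1-f^2=O(r^{-2})$ and $f'=O(r^{-3})$, $\mathcal T_M$ controls the part of $d_E$ outside $B_M$, up to terms that vanish as $M\to\infty$. Hence (v) applies to $U_j$. Letting $M\to\infty$ in Eq.~(\ref{master}) gives $0\le\sum_j\mathcal R(U_j)\le D$ and Eq.~(\ref{stat1}). It also shows that $\int_{O_M}\sigma^2$ is at most $4D$ in the limit.

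To use the last statement of (v), we must show that $U_j$ is close to a vortex when $D$ is small. Take any family of such profiles with $D\to0$. By Eq.~(\ref{prof}), a subsequence has weak limits, and these satisfy Eq.~(\ref{prof}) with $D=0$. They are therefore translations and phase shifts of $V$, for which $X_M\to0$ as $M\to\infty$. Equation (\ref{prof}) now shows that both the gradient energy lost in the weak limit and the tails $\mathcal T_M$ are arbitrarily small for large $M$. The convergence thus holds in $d_E$. Consequently, for $D\le D_0$ there are points $z_j$ with $\||U_j|^2-f^2(\cdot-z_j)\|^2\le C\mathcal R(U_j)$. Combining this with the bound on $\int_{O_M}\sigma^2$ proves Eq.~(\ref{stat2}) for $y_j=c_j+\ep z_j$.

We now turn to the dynamics, following the vorticity as in Ref.~\cite{CJ}. Let $\phi_j$ be a cutoff that equals 1 on $B_{s_*}(r_j(0))$ and is supported in $B_{2s_*}(r_j(0))$. Define $r_j^\ep=(\pi q_j)^{-1}\int x\phi_jJ$. For constant vectors $\beta_j$, put $\chi=-\sum_j\phi_j\,\beta_j^\perp\cdot x$, so that $\nabla^\perp\chi=\beta_j$ near the $j$th vortex. The field $X=\nabla^\perp\chi/n$ obeys $\nabla\cdot(nX)=0$. Therefore
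\[
\frac d{dt}\int n\,\mathbf j\cdot X=2\int n\,\mathrm{Im}(\bar u_tX\cdot\nabla u).
\]
Equation (\ref{gpe}) reads
\[
iu_t=-\frac{\nabla\cdot(n\nabla u)}{2n}+\frac{\sigma u}{2\ep}+\ep(K_\ep*\sigma_t)u .
\]
Inserting it and integrating by parts, we find
\begin{align}
&2\pi\sum_jq_j\beta_j^\perp\cdot\dot r_j^\ep=\int\Pi:\nabla\nabla^\perp\chi+(\sigma_t,Y_\beta)_K\nonumber\\
&\qquad-\int\nabla n\cdot\Big(\frac\Pi n+\frac{\sigma^2}{4n^2}\Big)\nabla^\perp\chi,\label{mom}
\end{align}
where $\Pi=\mathrm{Re}(\nabla\bar u\otimes\nabla u)$ and $Y_\beta=\nabla\cdot(\sigma X)$.

The vortices persist for a time independent of $\ep$. To see this, fix a small $\varrho\ll s_*$. Follow the solution until $t=1$, or until $J$ first departs from $\pi\sum q_j\delta_{r_j(0)}$ by $\varrho$ in $B_{\ell_0}(0)$. Since $E$ decreases, (ii) applies along any sequence of times in this interval. The limit has one vortex of charge $q_j$ within $O(\varrho)$ of each $r_j(0)$, and no other. The static estimate then applies with $D=O(\varrho)$. Because the sequence of times is arbitrary, its conclusions hold uniformly in time.

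In particular, $E\ge E_\ep(r(0))-C$, so that $\int\|\sigma_t\|_K^2dt\le C$. Since $\nabla n=O(1/L)$ and $\|Y_\beta\|_K\le C|\beta|\|\sigma\|$, Eq.~(\ref{mom}) gives $|\dot r_j^\ep|\le C(1+\|\sigma_t\|_K)$. The interval therefore contains a fixed interval $[0,\tau]$. Along a subsequence, $r_j^\ep$ converges there uniformly to a path $r_j(t)$ with square-integrable velocity, and $J\to\pi\sum q_j\delta_{r_j(t)}$. It remains to identify this path. Equations (\ref{stat1}) and (\ref{stat2}) hold uniformly with $D$ replaced by
\[
D_\ep(t)=E(t)-E_\ep(r(t))\ge-o(1),
\]
and we write $D_\ep^+=\max(D_\ep,0)$.

We next evaluate the conservative terms of Eq.~(\ref{mom}). The contributions of the cores and of $(|u|^2-1)A$ to $\mathbf j-A$ vanish in $L^1$ on bounded sets. By the bound on $Z$, any weak space-time limit of $\mathbf j-A$ is thus square integrable over the whole plane. Such a limit is curl-free by the convergence of $J$. It is divergence-free because $\nabla\cdot(n\mathbf j)=-\ep\sigma_t$. Hence it vanishes.

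On the support of $\nabla\nabla^\perp\chi$, the terms of $\Pi$ that are linear in $Z$ contain $\mathrm{Im}(\bar uZ)=\mathbf j-|u|^2A$, and so they tend weakly to zero. The quadratic term is $O(D_\ep^+)+o(1)$ by Eq.~(\ref{stat1}). The remaining term $A\otimes A$ has divergence $\nabla|A|^2/2$ and reduces to integrals over small circles about the vortices. These give $2\pi\sum q_j\beta_j^\perp\cdot A_j$, where $A_j$ is the flow produced at $r_j$ by the other vortices. Because $Z$ and $\sigma$ are bounded in $L^2$, $\Pi/L$ tends to $\pi\sum\delta_{r_j}$ times the unit tensor. With $\nabla n\simeq-2\Omega_0x/L$, the last term of Eq.~(\ref{mom}) tends to $2\pi\Omega_0\sum r_j\cdot\beta_j$.

Equation (\ref{mom}) is linear in $\beta$, so we may let $\beta$ be any fixed square-integrable function of time. Uniformly for $t\le\tau$, we obtain
\begin{align}
2\pi\sum_jq_j\int_0^t(\dot r_j-v_j)\cdot\beta_j^\perp=\int_0^t(\sigma_t,Y_\beta)_K\nonumber\\
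+O\Big(\int_0^t|\beta|D_\ep^+\Big)+o(1).\label{force}
\end{align}
For $\beta=\dot r$ the left side equals $W(r(t))-W(r(0))$, since $\nabla_jW=2\pi q_jv_j^\perp$. Together with Eq.~(\ref{en}), this gives
\begin{equation}
D_\ep(t)\le-\int_0^t(\sigma_t,w)_K+C\int_0^t|\dot r|D_\ep^++o(1),\label{bal}
\end{equation}
where $w=\sigma_t+Y_{\dot r}$ is the rate of change of the density in the frame of the vortices.

The essential point is to bound $(\sigma_t,w)_K$ from below. A deformation of the cores changes both the dissipation rate and the friction force at order $\Delta\sim\sqrt{D_\ep}$. An error of that order would allow $D_\ep$ to grow from zero, and we must show that it cancels. For this purpose we fix the points $y_j(t)$ by the modulation conditions~\cite{Weinstein}
\begin{equation}
(\sigma,\nabla g_j)_K=0 .\label{mod}
\end{equation}
By Eq.~(\ref{alpha}), $(\nabla g_j,\nabla g_j)_K$ is $2\pi\alpha$ times the unit matrix, while the overlaps between different cores are $o(1)$. In units of the core size, Eq.~(\ref{mod}) tests $\sigma$ against a translate of the fixed function $K_1*\nabla g$, which lies in $H^4$ by Eq.~(\ref{ker}). For small $\varrho$, the implicit function theorem thus gives a unique solution close to the points of Eq.~(\ref{stat2}). It is displaced from them by $\ep\,O(\Delta+o(1))$, so that Eq.~(\ref{stat2}) remains valid, and it is continuously differentiable in time. Differentiation of Eq.~(\ref{mod}) yields
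\begin{align}
(\sigma_t,\nabla g_j)_K&=-\Theta_j\dot y_j,\label{ydot}\\
\Theta_j&=(\nabla\sigma,\nabla g_j)_K=2\pi\alpha+O(\Delta)+o(1).\nonumber
\end{align}
Hence $\dot y_j$ is bounded in $L^2(0,\tau)$ and converges weakly to $\dot r_j$.

The functions $g_j$ and $\ep^2K_\ep*\nabla\nabla g_j$ are bounded in $L^2$ and concentrate at $y_j$, where $X=\beta_j+o(1)|\beta|$. It follows that
\begin{align}
\Big\|Y_\beta-\sum_j\beta_j\cdot\nabla g_j\Big\|_K&\le C[\Delta+o(1)]|\beta|,\label{Y1}\\
(Y_\beta,\nabla g_j)_K&=\Theta_j\beta_j+o(1)|\beta| .\label{Y2}
\end{align}
The same matrix $\Theta_j$ occurs in Eqs.~(\ref{ydot}) and (\ref{Y2}), which is the required cancellation. Their sum is
\[
(w,\nabla g_j)_K=\Theta_j(\dot r_j-\dot y_j)+o(1)|\dot r|,
\]
and in particular $|\dot r-\dot y|\le C\|w\|_K+o(1)|\dot r|$. We insert these relations and Eq.~(\ref{Y1}) into $(\sigma_t,w)_K=\|w\|_K^2-(w,Y_{\dot r})_K$. Every error that contains $\Delta$ is then at most $C\Delta|\dot r|\|w\|_K+o(1)|\dot r|^2$. Absorbing it into $\|w\|_K^2$, we find
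\begin{equation}
(\sigma_t,w)_K\ge-2\pi\alpha\sum_j\dot r_j\cdot(\dot r_j-\dot y_j)-[C\Delta^2+o(1)]|\dot r|^2 .
\end{equation}
The time integral of the first term tends to zero, uniformly in its upper limit, by the weak convergence of $\dot y_j$. Equations (\ref{stat2}) and (\ref{bal}) now give
\[
D_\ep^+(t)\le o(1)+C\int_0^t(1+|\dot r|^2)D_\ep^+ .
\]
By Gronwall's inequality, $D_\ep$ and $\Delta$ tend to zero uniformly.

Equations (\ref{ydot}) and (\ref{Y1}) then show that $(\sigma_t,Y_\beta)_K$ converges weakly to $-2\pi\alpha\sum\beta_j\cdot\dot r_j$. Equation (\ref{force}) becomes $\dot r_j+\alpha q_j\dot r_j^\perp=v_j$, which is Eq.~(\ref{law}). Its solution is unique, so the whole family converges. The initial hypotheses hold again at $t=\tau$, and $\tau$ is uniform on compact sets of configurations. Finitely many repetitions complete the proof.

Having established Eq.~(\ref{alpha}), we evaluate it for the Bogoliubov reservoir of Ref.~\cite{Krause}. For a condensate with a Gaussian axial profile of width $l_z$, that kernel becomes
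\[
K(k)=\frac{2a}\xi\Big\langle\frac{1}{\kappa(e^{\vartheta}-1)}\Big\rangle,\qquad
\vartheta=\frac{\mu\kappa\sqrt{1+\kappa^2/8}}{\sqrt2\,k_BT}.
\]
Here $\kappa^2=k^2+\zeta^2\xi^2/l_z^2$, and the average is over a standard normal variable $\zeta$.

The core profile is not known in closed form, but two of its properties suffice. Multiplying the equation for $f$ by $2r^2f'$ and integrating gives
\[
f^2-r^2f'^2=\int_0^rs^2(1-f^2)(f^2)'\,ds\ge0 .
\]
For $r\to\infty$ this is the known sum rule $\int g^2d^2x=2\pi$~\cite{BMR}. It also implies $rf'\le f$, whence $\int|\nabla g|^2d^2x\le2\pi\int4f^3f'dr=2\pi$. Thus $|\hat g|^2d^2k/(2\pi)^3$ is a probability distribution with $\langle k^2\rangle\le1$. Averaging over this distribution as well as over $\zeta$, we have
\begin{equation}
\alpha=\alpha_0\Big\langle\frac{k^2}{\kappa^2}\,\frac1{\sqrt{1+\kappa^2/8}}\,\frac{\vartheta}{e^\vartheta-1}\Big\rangle,\quad
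\alpha_0=\frac{2ak_BT}{\hbar c_s},\label{closed}
\end{equation}
with $c_s=\sqrt{\mu/m}$.

Each factor in the average is at most 1, and the last is strictly increasing in $T$. Therefore $\alpha<\alpha_0$ for every thickness, and $\alpha/T$ is strictly increasing at fixed $\mu$. The latter property agrees with the superlinear trend noted in Ref.~\cite{Moon}. In the thick limit $l_z/\xi\to\infty$ we have $\kappa=k$. Jensen's inequality and $\vartheta/(e^\vartheta-1)\ge1-\vartheta/2$ then give
\begin{equation}
\sqrt{\frac89}-\frac{\mu}{2\sqrt2\,k_BT}\le\frac\alpha{\alpha_0}<1 .\label{bounds}
\end{equation}
At high temperature, $\alpha$ is thereby confined between $0.94\alpha_0$ and $\alpha_0$. In the same limit, the closed form of Ref.~\cite{Krause}, which uses a model core and the kernel at a single wave number, gives $0.70\alpha_0$. That work also evaluates the integral numerically.

The experiment determines the product $\alpha\omega_p$, where $\omega_p$ is the orbiting frequency of the pair. An error in $\omega_p$ passes directly into $\alpha$, and so we need the first correction to Eq.~(\ref{pair}) for an oblate Thomas-Fermi cloud. This part of our analysis is a hydrodynamic expansion of the usual kind~\cite{inhom}, and is not covered by the proof above.

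Take straight vortex lines at $\pm x$, with separation $r_{12}=2|x|$ much larger than the cloud thickness, and set $R=1$. The column density is proportional to $n=(1-|x|^2)^{3/2}$. The stream function of a vortex at $x'$ is $\sqrt{n(x)n(x')}\,G(x,x')$, where $(-\nabla^2+\sqrt n\,\nabla^2n^{-1/2})G=2\pi\delta_{x'}$. The potential in this equation equals 3 at the center. With $d=|x-x'|$, rotational symmetry then fixes the expansion through second order:
\begin{align*}
G={}&-\ln d+\tfrac34d^2(1-\ln d)\\
&+h_0\big[1+\tfrac34(|x|^2+|x'|^2)\big]+h_1x\cdot x' .
\end{align*}
The logarithm in the core energy of a line is $\ln(1.464/\xi)$~\cite{Lundh}. Averaging it over the parabolic axial profile gives $\ln(C_1\sqrt{1-|x|^2}/\xi)$, where $\xi$ is the central value and $C_1=1.464\times2e^{-5/6}$.

The energy per vortex is $\pi n(x)$ times the sum of this logarithm, the regular part of $G(x,x)$, and $G(x,-x)$. The constant $h_1$ cancels, and $h_0$ contributes only an additive constant. What remains is
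\[
-\pi\ln r_{12}-\tfrac{3\pi}2|x|^2\big[\ln(C_1r_{12}/\xi)-\tfrac53\big].
\]
Its derivative with respect to $|x|$ is balanced by the Magnus force $2\pi n(x)\omega_p|x|$. Restoring units, we find
\begin{equation}
\omega_p=\frac\hbar m\Big[\frac2{r_{12}^2}+\frac3{2R^2}\ln\frac{0.65\,r_{12}}\xi\Big].\label{wp}
\end{equation}
The omitted terms are smaller than the second one by a factor of order $(r_{12}/2R)^2$. The trap term is cut off by the pair separation rather than by $R$, and no empirical factor is needed.

For the sodium condensate of Ref.~\cite{Moon}, $R=76~\mu$m and $\xi=0.3~\mu$m, and the fit covered $20~\mu\mathrm m<r_{12}<33~\mu$m. At the two ends of this range, Eq.~(\ref{wp}) gives $16.5$ and $8.1~\mathrm s^{-1}$. The fitted model, with $b=1.35$ and $\Omega_0/2\pi=0.64$~Hz, gives $13.3$ and $7.4~\mathrm s^{-1}$. The reported coefficients should therefore be multiplied by a factor between $0.81$ and $0.91$, or about $0.86$ in the middle of the range. They become $\alpha\approx0.009$--$0.026$ for 200~nK $<T<$ 450~nK. This shift is larger than the deviation of $-2\%$ to $+12\%$ quoted for the closed form in Ref.~\cite{Krause}. For comparison, $\alpha_0=0.022$--$0.049$ over the same temperatures, so that the corrected values lie at about half of the bound.

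Some limitations should be kept in mind. We have rescaled the published coefficients and have not refitted the raw data. Equation (\ref{wp}) neglects the displacement of the pair center, the trap anisotropy, and the mean field of the thermal cloud. The experimental cloud is neither Gaussian nor in the thick limit, so the lower bound in Eq.~(\ref{bounds}) does not apply to it. Our proof gives no rate of convergence and omits thermal noise. It also takes the kernel $K$ as given, although $K$ itself is derived for weak coupling to the reservoir.

In conclusion, we have shown that energy damping leads exactly to the dissipative point vortex model in the small-core limit of a trapped 2D BEC, and that the rigidity of the cores follows from the dynamics. A sum rule for the core bounds the friction coefficient by $2ak_BT/\hbar c_s$ and fixes it within 6\% for thick, hot clouds. Recording the orbiting angle of a pair together with its separation would test Eq.~(\ref{wp}) and give $\alpha$ independently of $\omega_p$.

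\begin{references}
\bibitem{Hall} H. E. Hall and W. F. Vinen, Proc. R. Soc. London A \textbf{238}, 215 (1956).
\bibitem{Fedichev} P. O. Fedichev and G. V. Shlyapnikov, Phys. Rev. A \textbf{60}, R1779 (1999).
\bibitem{Jackson} B. Jackson, N. P. Proukakis, C. F. Barenghi, and E. Zaremba, Phys. Rev. A \textbf{79}, 053615 (2009).
\bibitem{Moon} G. Moon, W. J. Kwon, H. Lee, and Y. Shin, Phys. Rev. A \textbf{92}, 051601(R) (2015).
\bibitem{Middelkamp} S. Middelkamp \textit{et al.}, Phys. Rev. A \textbf{82}, 013646 (2010).
\bibitem{Mehdi} Z. Mehdi, J. J. Hope, S. S. Szigeti, and A. S. Bradley, Phys. Rev. Research \textbf{5}, 013184 (2023).
\bibitem{Krause} N. A. Krause and A. S. Bradley, arXiv:2612.32175.
\bibitem{CJ} J. E. Colliander and R. L. Jerrard, Int. Math. Res. Not. \textbf{1998}, 333; F.-H. Lin and J. X. Xin, Commun. Math. Phys. \textbf{200}, 249 (1999). The strategy of controlling the surplus energy by Gronwall's inequality comes from this line of work.
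\bibitem{JSm} R. L. Jerrard and D. Smets, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{14}, 729 (2015); M. Kurzke, J. L. Marzuola, and D. Spirn, SIAM J. Math. Anal. \textbf{49}, 471 (2017). The latter uses density variations of order $1/L$, as we do.
\bibitem{mixed} E. Miot, Anal. PDE \textbf{2}, 159 (2009); M. Kurzke, C. Melcher, R. Moser, and D. Spirn, Indiana Univ. Math. J. \textbf{58}, 2597 (2009).
\bibitem{cauchy} The continuity equation turns the damping potential into $-K_\ep*\nabla\cdot\mathrm{Im}(\bar\psi\nabla\psi)$. By Eq.~(\ref{ker}), this potential and its gradient are bounded by $C_\ep\|\psi\|\|\nabla\psi\|$. The damping term is thus locally Lipschitz on the space $\{\psi\in H^1:|x|\psi\in L^2\}$, and the usual fixed-point and regularization arguments apply; see T. Cazenave, \textit{Semilinear Schr\"odinger Equations} (AMS, Providence, 2003), Sec.~9.2. The solutions are global because the energy decreases.
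\bibitem{IM} R. Ignat and V. Millot, J. Funct. Anal. \textbf{233}, 260 (2006). The splitting of the energy is due to L. Lassoued and P. Mironescu, J. Anal. Math. \textbf{77}, 1 (1999).
\bibitem{JSo} R. L. Jerrard and H. M. Soner, Calc. Var. \textbf{14}, 151 (2002).
\bibitem{JSp} R. L. Jerrard and D. Spirn, Indiana Univ. Math. J. \textbf{56}, 135 (2007), Theorems 1.1 and $1.2'$.
\bibitem{lower} R. L. Jerrard, SIAM J. Math. Anal. \textbf{30}, 721 (1999); E. Sandier, J. Funct. Anal. \textbf{152}, 379 (1998).
\bibitem{GPS} P. Gravejat, E. Pacherie, and D. Smets, Proc. London Math. Soc. \textbf{125}, 1015 (2022), Propositions 1 and 2 and Theorem 1.
\bibitem{Weinstein} M. I. Weinstein, SIAM J. Math. Anal. \textbf{16}, 472 (1985).
\bibitem{BMR} H. Brezis, F. Merle, and T. Rivi\`ere, Arch. Ration. Mech. Anal. \textbf{126}, 35 (1994).
\bibitem{inhom} D. E. Sheehy and L. Radzihovsky, Phys. Rev. A \textbf{70}, 063620 (2004); A. J. Groszek, D. M. Paganin, K. Helmerson, and T. P. Simula, Phys. Rev. A \textbf{97}, 023617 (2018).
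\bibitem{Lundh} E. Lundh, C. J. Pethick, and H. Smith, Phys. Rev. A \textbf{55}, 2126 (1997). As a check, the stream function of a central vortex, $\int_{|x|}^1n\,ds/s$, gives $h_0=\ln2-4/3$. Then $C_1e^{h_0}=0.671$, which reproduces the known logarithm $\ln(0.671R/\xi)$ in the energy of that vortex.
\end{references}
\end{document}
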